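\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{hyperref}
\hypersetup{hidelinks}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A $9/26$ Lower Bound\\
for Induced Linear Forests in Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Write $a_d(G)$ for the largest order of an induced forest of $G$ with maximum
degree at most $d$. Chappell conjectured that every $n$-vertex planar graph
satisfies $a_2(G)>4n/9$. This linear-forest counterpart of the
Albertson--Berman conjecture is not refuted by the recent counterexamples.
The general lower bound has been $n/3$, from Poh's 1990 partition of planar
graphs into three linear forests, and with vertex weights $1/3$ is optimal.
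We prove that every planar graph on $n\ge3$ vertices satisfies
\[
 a_2(G)\ge\frac{9n+6}{26}.
\]
We also obtain $a_1(G)>2n/7$, $a_3(G)>3n/8$ and $a_4(G)>2n/5$. In particular,
Borodin's bound for unrestricted induced forests is already attained with
maximum degree four. The proof applies a sharp deletion inequality for graphs
of girth at least five to a $2$-coloring of Kaiser and \v{S}krekovski.
\end{abstract}

\section{Introduction}

All graphs are finite and simple. Write $a(G)$ for the largest order of an
induced forest of $G$, and $a_d(G)$ for the largest order of an induced forest
with maximum degree at most $d$. A forest with maximum degree at most two is
called \emph{linear}. Albertson and Berman conjectured that $a(G)\ge n/2$ for
every $n$-vertex planar graph \cite{AB}. For bounded degree, Chappell and
Pelsmajer \cite{CP} conjectured that
\begin{equation}\label{eq:CP}
 a_d(G)>\frac{2d}{4d+1}\,n\qquad(d\ge2).
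\end{equation}
The case $d=2$, with ratio $4/9$, is an earlier conjecture of Chappell; see
\cite{Pelsmajer}.

Poh \cite{Poh} and Goddard \cite{Goddard} proved that the vertices of a planar
graph can be partitioned into three induced linear forests, which gives
$a_2(G)\ge n/3$. More is known in subclasses. Pelsmajer proved
$a_2(G)\ge(4n+2)/7$ for outerplanar graphs \cite{Pelsmajer}, and Dross,
Montassier, and Pinlou proved $a_2(G)\ge(5n+8)/11$ for triangle-free planar
graphs with $n\ge2$ \cite{DMP}. Borodin's acyclic $5$-coloring theorem
\cite{Borodin} gives $a(G)\ge2n/5$. Trimming such a forest to maximum degree
$d$ retains a fraction $(d+1)/(d+2)$ of its vertices. The resulting ratio is
below $2/5$ for every $d$, and is at most $1/3$ for $d\le4$.

In August 2026, Jung \cite{Jung} and Makarov \cite{Makarov} disproved the
Albertson--Berman conjecture, Jung with ratio $15/31$. Cames van Batenburg,
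Goedgebeur, and Jooken lowered the ratio to $25/52$ and thereby refuted
\eqref{eq:CP} for every $d\ge7$ \cite{CGJ}. Their bound does not decide the
small values of $d$, including Chappell's conjecture.

Here we give what is, to our knowledge, the first improvement of the ratio
$1/3$ for induced linear forests in general planar graphs.

\begin{theorem}[Main theorem]\label{thm:main}
Every planar graph $G$ on $n\ge3$ vertices has two disjoint vertex sets, each
inducing a linear forest, that together contain at least $(9n+6)/13$ vertices.
In particular,
\[
 a_2(G)\ge\frac{9n+6}{26}.
\]
\end{theorem}

The same reduction handles the other small degrees with less work.

\begin{theorem}[Other degree bounds]\label{thm:other}
Every planar graph $G$ on $n\ge3$ vertices satisfies
\[
 a_1(G)\ge\frac{2n+2}{7},\qquad
 a_3(G)\ge\frac{3n+2}{8},\qquad
 a_4(G)\ge\frac{2n+1}{5}.
\]
\end{theorem}

These results fall short of Chappell's conjecture, and they do not improve the
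ratio $2/5$ for forests of unrestricted degree. For $d\ge2$, however, they
pass the limit $1/3$ of any argument that averages over a coloring, or a
fractional coloring, with classes of bounded degree
(Remark~\ref{rem:weights}).

The proof has three steps. A theorem of Kaiser and \v{S}krekovski first
replaces $G$ by a graph of girth at least five with $n$ vertices and only $n-2$
edges (Lemma~\ref{lem:mono}). For subcubic graphs of that girth, we then study
an extremal deletion set. Three local exchanges restrict its neighbourhood
(Lemmas~\ref{lem:outside}--\ref{lem:sharing}), and a charge count bounds its
size (Proposition~\ref{prop:subcubic}). Finally, vertices of degree at least
four are removed greedily. This gives a deletion inequality for all graphs of
girth at least five, planar or not (Theorem~\ref{thm:deletion}).

\section{The monochromatic subgraph}

Put $v(H)=|V(H)|$ and $e(H)=|E(H)|$. Forests are regarded as having infinite
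girth. The only external result needed for Theorem~\ref{thm:main} is the
following.

\begin{theorem}[Kaiser and \v{S}krekovski \cite{KS}]\label{thm:KS}
The vertices of every planar graph can be colored with two colors so that no
cycle of length three or four is monochromatic.
\end{theorem}

Let $\tau_d(H)=v(H)-a_d(H)$. This is the least number of vertices whose deletion
from $H$ leaves a forest with maximum degree at most $d$.

\begin{lemma}[Reduction to girth five]\label{lem:mono}
Let $G$ be a planar graph on $n\ge3$ vertices. There is a planar graph $H$ of
girth at least five with
\[
 v(H)=n,\qquad e(H)=n-2,
\]
such that, for every $d$, the graph $G$ has two disjoint induced forests with
maximum degree at most $d$ and total order $n-\tau_d(H)$.
\end{lemma}

\begin{proof}
Add edges to $G$ to obtain a plane triangulation $T$, and let $A,B$ be the color
classes given by Theorem~\ref{thm:KS} for $T$. Let $H$ be the disjoint union of
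$T[A]$ and $T[B]$. It is planar and has girth at least five.

None of the $2n-4$ faces of $T$ is monochromatic, so each has exactly one
monochromatic edge. Every edge lies on two faces. Hence $e(H)=n-2$.

Let $X$ attain $\tau_d(H)$. The graphs $G[A\setminus X]$ and $G[B\setminus X]$
are subgraphs of $H-X$, so both are forests with maximum degree at most $d$.
\end{proof}

\section{Subcubic graphs of girth five}

Throughout this section, $H$ has maximum degree at most three and girth at least
five. Thus every neighbourhood is independent, and two vertices have at most one
common neighbour. Planarity is not used.

Call $S\subseteq V(H)$ \emph{admissible} if $H-S$ has maximum degree at most
two. The components of $H-S$ are then paths and cycles; let $\gamma(S)$ be the
number of cycles. Deleting one further vertex from each cycle shows that
\begin{equation}\label{eq:cost}
 \tau_2(H)\le|S|+\gamma(S).
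\end{equation}
Fix an admissible set $S$ for which the triple
\[
 \Phi(S)=\bigl(\,|S|+\gamma(S),\ \ e(H-S)-2\gamma(S),\ \ |S|\,\bigr)
\]
is lexicographically smallest. The vertices outside $S$ have four types.

\begin{center}
\begin{tabular}{l@{\qquad}l}
\toprule
type & position in $H-S$\\
\midrule
\emph{single} & degree zero\\
\emph{end} & degree one\\
\emph{middle} & degree two, on a path component\\
\emph{cyclic} & on a cycle component\\
\bottomrule
\end{tabular}
\end{center}

An \emph{outside neighbour} of $s\in S$ is a neighbour not in $S$.

\subsection{Three local exchanges}

For $s\in S$, let $Y_s$ be the set of its middle and cyclic neighbours, and put
\[
 S_s=(S\setminus\{s\})\cup Y_s.
\]
The other outside neighbours of $s$ have degree at most one in $H-S$. Hence
$S_s$ is admissible whenever $s$ has at most two outside neighbours not in
$Y_s$. Since $Y_s$ is independent, deleting it removes exactly $2|Y_s|$ edges
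from $H-S$. Any cycle of $H-S_s$ that is not a cycle of $H-S$ contains $s$.

\begin{lemma}[Outside neighbours]\label{lem:outside}
Every $s\in S$ either has three outside neighbours, or has exactly two, both of
which are middle vertices.
\end{lemma}

\begin{proof}
Suppose that $s$ has at most two outside neighbours and at most one middle
neighbour. Then $S_s$ is admissible. We show that $\Phi(S_s)<\Phi(S)$.

Let $Y_s=\varnothing$, so that $|S_s|=|S|-1$. If $s$ lies on no cycle of
$H-S_s$, the first coordinate decreases. Otherwise exactly two edges and one
cycle are added. The first two coordinates are then unchanged, and the third
decreases.

Let $Y_s=\{y\}$, so that $|S_s|=|S|$. The vertex $s$ has degree at most one in
$H-S_s$, and no cycle is created. If $y$ is cyclic, the first coordinate
decreases. If $y$ is a middle vertex, then $\gamma$ is unchanged, two edges are
removed, and at most one is added. The second coordinate decreases.

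Finally, let $|Y_s|=2$. Then $|S_s|=|S|+1$, and $s$ is isolated in $H-S_s$. At
least one vertex of $Y_s$ is cyclic, so $\gamma$ decreases by one or two. If it
decreases by two, the first coordinate decreases. If it decreases by one, the
first coordinate is unchanged and the second changes by $-4+2<0$.
\end{proof}

Call $s\in S$ \emph{dependent} if it has a neighbour of type single and no
middle neighbour. By Lemma~\ref{lem:outside}, a dependent vertex has three
outside neighbours.

\begin{lemma}[Dependent vertices]\label{lem:dependent}
Every neighbour of a dependent vertex is a single vertex or an end.
\end{lemma}

\begin{proof}
Let $s$ be dependent, and let $u$ be a single vertex adjacent to it. Suppose
that $Y_s\ne\varnothing$. Then $Y_s$ consists of one or two cyclic vertices, and
$S_s$ is admissible. In $H-S_s$ the component of $s$ contains the leaf $u$, so
no cycle is created.

If no cycle of $H-S$ contains two vertices of $Y_s$, then $\gamma$ decreases by
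$|Y_s|$ while the size of the set increases by $|Y_s|-1$. The first coordinate
decreases.

Otherwise $Y_s$ consists of two vertices of one cycle, and the first coordinate
is unchanged. Four edges are removed, only $su$ is added, and $\gamma$ decreases
by one. The second coordinate therefore changes by $-4+1+2<0$. Both cases
contradict the choice of $S$.
\end{proof}

A dependent vertex is \emph{closed} if it is adjacent to both ends of one
nontrivial path component of $H-S$, and \emph{open} otherwise.

\begin{lemma}[Shared single vertices]\label{lem:sharing}
A single vertex has at most two open dependent neighbours. If it has two, then
each of them is adjacent to two ends.
\end{lemma}

\begin{proof}
Let $s,s'$ be distinct open dependent neighbours of a single vertex $u$, and put
\[
 S'=(S\setminus\{s,s'\})\cup\{u\}.
\]
Each of $s,s'$ has two neighbours other than $u$. These four vertices are
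distinct by the girth condition, and they have degree at most one in $H-S$ by
Lemma~\ref{lem:dependent}. Hence $S'$ is admissible.

Since $|S'|=|S|-1$, the choice of $S$ forces $H-S'$ to contain a new cycle $C$.
If $C$ contained only one of $s,s'$, that vertex would be closed. Thus $C$
contains both, and $C-\{s,s'\}$ consists of two path components $P_1,P_2$ of
$H-S$. Each $P_i$ joins a neighbour of $s$ to a different vertex adjacent to
$s'$. All four of these neighbours are therefore ends.

Suppose that $u$ has a third open dependent neighbour $s''$. The paths $P_1,P_2$
are the components containing the neighbours of $s$ other than $u$, so the
argument for the pair $s,s''$ produces the same two paths. The end of $P_1$ not
adjacent to $s$ is then adjacent to both $s'$ and $s''$. Together with $u$,
these three vertices form a $4$-cycle, a contradiction.
\end{proof}

\subsection{The charge count}

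\begin{proposition}[The subcubic case]\label{prop:subcubic}
If $H$ has maximum degree at most three and girth at least five, then
\[
 13\,\tau_2(H)\le v(H)+3e(H).
\]
\end{proposition}

\begin{proof}
Give each vertex $x$ the charge $2+3\deg_H(x)$. Vertices of degree $0,1,2,3$
start with $2,5,8,11$, and the total charge is $2v(H)+6e(H)$. Redistribute it by
the following rules.
\begin{enumerate}
\item A middle vertex sends $9$ to its neighbour in $S$, if it has one.
\item A cyclic vertex sends $5$ to its neighbour in $S$, if it has one.
\item An end sends $11/2$ to each of its neighbours in $S$.
\item A single vertex sends $3$ to each of its neighbours. If it has open
      dependent neighbours, it also divides a further $2$ equally among them.
\item A closed dependent vertex receives $1$ from one middle vertex of the path
      whose ends are adjacent to it.
\end{enumerate}
The path in rule~5 has at least four vertices by the girth condition, so it has
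a middle vertex. Its two ends have at most one common neighbour, so each path
is used by rule~5 at most once.

We first check the vertices outside $S$. A middle vertex of degree three sends
at most $10$, and one of degree two sends at most $1$. An end with $j\le2$
neighbours in $S$ starts with $5+3j\ge11j/2$. A single vertex sends at most its
initial charge. All these vertices finish with nonnegative charge. A cyclic
vertex finishes with $8$ or with $11-5=6$. Every cycle of $H-S$ therefore
retains at least $30$.

We next show that every $s\in S$ finishes with at least $26$. If $s$ has only
two outside neighbours, both are middle vertices by Lemma~\ref{lem:outside}, and
$s$ finishes with at least $8+9+9=26$. Otherwise $s$ has three outside
neighbours and starts with $11$, so it must receive $15$. The possibilities are
listed below.

\begin{center}
\begin{tabular}{l@{\qquad}l}
\toprule
case & charge received is at least\\
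\midrule
$s$ has a middle neighbour & $9+3+3$\\[2pt]
every neighbour of $s$ is cyclic or an end & $5+5+5$\\[2pt]
$s$ is closed dependent & $\frac{11}{2}+\frac{11}{2}+3+1$\\[2pt]
$s$ is open dependent and shares & $\frac{11}{2}+\frac{11}{2}+4$\\[2pt]
$s$ is open dependent and does not share & $5+5+5$\\
\bottomrule
\end{tabular}
\end{center}

Here $s$ \emph{shares} if some single vertex is adjacent to both $s$ and another
open dependent vertex. The fourth row follows from Lemma~\ref{lem:sharing}. In
the fifth row, every adjacent single vertex sends $3+2$ and every adjacent end
sends $11/2$. Each row sums to $15$.

Adding the final charges gives
\[
 2v(H)+6e(H)\ge26\bigl(|S|+\gamma(S)\bigr),
\]
and \eqref{eq:cost} completes the proof.
\end{proof}

\section{The deletion inequality}

The coefficients in Proposition~\ref{prop:subcubic} were chosen so that a vertex
of degree at least four pays for its own deletion.

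\begin{theorem}[Deletion inequality]\label{thm:deletion}
Every graph $H$ of girth at least five satisfies
\[
 \boxed{\tau_2(H)\le\frac{v(H)+3e(H)}{13}.}
\]
\end{theorem}

\begin{proof}
Use induction on $v(H)$. By Proposition~\ref{prop:subcubic}, we may assume that
some vertex $x$ has degree at least four. Deleting $x$ lowers $v+3e$ by at least
$13$, and hence
\[
 \tau_2(H)\le1+\tau_2(H-x)
 \le1+\frac{v(H)+3e(H)-13}{13}.\qedhere
\]
\end{proof}

\begin{remark}[Sharpness]\label{rem:sharp}
Equality holds for every disjoint union of claws $K_{1,3}$. Both short cycle
lengths must be excluded. A triangle has $\tau_2=1$ and $v+3e=12$, while the
triangle-free graph $K_{2,3}$ has $\tau_2=2$ and $v+3e=23$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $H$ be the graph supplied by Lemma~\ref{lem:mono}. By
Theorem~\ref{thm:deletion},
\[
 n-\tau_2(H)\ge n-\frac{n+3(n-2)}{13}=\frac{9n+6}{13}.
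\]
Thus $G$ has two disjoint induced linear forests of at least this total order.
The larger has at least $(9n+6)/26$ vertices.
\end{proof}

\section{Other degree bounds}

For $d=3$ and $d=4$ we use the theorem of Kelly and Liu \cite{KL}: every planar
graph $H$ of girth at least five can be made a forest by deleting at most
$e(H)/5$ vertices. Chen, Li, and Wang recently proved the corresponding bound
$e(H)/g$ for every girth $g$ \cite{CLW}.

\begin{lemma}[Greedy deletion]\label{lem:greedy}
Every planar graph $H$ of girth at least five satisfies
\[
 \tau_1(H)\le\frac{v(H)+2e(H)}{7},\qquad
 \tau_3(H)\le\frac{e(H)}{4},\qquad
 \tau_4(H)\le\frac{e(H)}{5}.
\]
\end{lemma}

\begin{proof}
Deleting a vertex of degree at least three lowers $v+2e$ by at least seven. It
therefore suffices to prove the first bound for paths and cycles. A path on $k$
vertices has $\tau_1=\lfloor k/3\rfloor\le(3k-2)/7$. A cycle on $k\ge5$ vertices
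has $\tau_1=\lceil k/3\rceil\le3k/7$; this is checked directly for $k=5,6$ and
follows from $(k+2)/3\le3k/7$ for $k\ge7$.

For $d\in\{3,4\}$, repeatedly delete a vertex whose current degree exceeds $d$.
If $r$ vertices are deleted, at most $e(H)-(d+1)r$ edges remain. The theorem of
Kelly and Liu, applied to the remaining graph, gives
\[
 \tau_d(H)\le r+\frac{e(H)-(d+1)r}{5}\le\frac{e(H)}{d+1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:other}]
For the graph $H$ of Lemma~\ref{lem:mono}, the three bounds in
Lemma~\ref{lem:greedy} are $(3n-4)/7$, $(n-2)/4$ and $(n-2)/5$. Substitute them
into $a_d(G)\ge(n-\tau_d(H))/2$.
\end{proof}

\section{Discussion and open problems}

The bounds of Poh and Borodin come from colorings, so they remain true when the
vertices carry arbitrary nonnegative weights. For bounded degree, no argument
with this property can pass $1/3$. We recall the reason, using the standard
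tree-closure example from defective coloring; see Norin, Scott, and Wood
\cite{NSW} for the fractional theory.

\begin{remark}[The weighted obstruction]\label{rem:weights}
Take a rooted tree whose root has $t$ children, each with $t$ children of its
own, and join every vertex to all its descendants. The result is a star forest
together with one universal vertex, so it is planar. Give the vertices on the
three levels the weights $1$, $1/t$ and $1/t^2$. The total weight is three.

Let $F$ induce a subgraph with maximum degree at most $d$. The vertices of $F$
with no proper ancestor in $F$ have total weight at most one. Each of them has
at most $d$ proper descendants in $F$, and each such descendant is lighter by a
factor of at least $t$. Hence $F$ has weight at most $1+d/t$, which tends to a
third of the total as $t\to\infty$.
\end{remark}

Our argument avoids this obstruction because its two color classes have no
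degree bound. Large degrees are removed afterwards, by a count in which a vertex
of high degree costs no more than any other vertex.

Let $c_d$ and $c$ be the infima of $a_d(G)/|V(G)|$ and $a(G)/|V(G)|$ over planar
graphs. Theorems~\ref{thm:main} and~\ref{thm:other} give
\[
 c_1\ge\frac27,\qquad c_2\ge\frac9{26},\qquad
 c_3\ge\frac38,\qquad c\ge c_4\ge\frac25.
\]
Three questions seem natural.

\begin{enumerate}
\item Is $c_2=4/9$, as Chappell's conjecture predicts? This would also give
      $c\ge4/9$. A first target is $c_2\ge3/8$.

\item Does every planar graph $H$ of girth at least five satisfy
      $\tau_2(H)\le(v(H)+e(H))/7$? The claw would again be extremal, and
      Lemma~\ref{lem:mono} would give $c_2\ge5/14$.

\item What is $c_1$? The octahedron has $a_1=2$, so $2/7\le c_1\le1/3$.
\end{enumerate}

\section{AI disclosure}

This paper was written by an AI system, taking Jung's paper \cite{Jung} as its
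starting point. No computation is used in the proofs.

\end{document}
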